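\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of the existence of free vibrations\\ in a MEMS wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $U_{tt}-U_{xx}+\lambda(1+U)^{-2}=0$ describes an undamped membrane
under an applied voltage. Garc\'{\i}a-Azpeitia and Lessard showed, with computer
assistance, that infinitely many branches of periodic solutions bifurcate from its
stable steady states. We give a short proof by hand. At the frequencies $k-1/q$,
with $q$ odd, the bifurcating mode has a symmetry that no nonzero solution of the
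free wave equation has. On functions with this symmetry the wave operator has an
explicit compact inverse, and the branches follow from the implicit function
theorem in $C^4$. The same frequencies give a dense set of bifurcation values.
\end{abstract}

\section{Introduction}

A basic microelectromechanical system (MEMS) is an elastic membrane held over a
grounded plate and pulled towards it by a voltage. If the membrane is fixed along
two parallel edges and damping is ignored, its deflection $U>-1$ solves
\begin{equation}\label{eq:mems}
U_{tt}-U_{xx}+\frac{\lambda}{(1+U)^2}=0,\qquad x\in I=[-\pi/2,\pi/2],\qquad
U(t,\pm\pi/2)=0,
\end{equation}
where $\lambda$ measures the voltage; see \cite{PB} for the model. Periodic
solutions of \eqref{eq:mems}, or \emph{free vibrations}, are motions in which the
membrane never reaches the plate.

The steady state $u_0=0$ continues to a branch $u_\lambda$ of stable steady states,
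which exists up to a critical value $\lambda_*$ \cite{GG}. Bifurcation of periodic
solutions from the zero solution of a semilinear wave equation was studied by
Kielh\"ofer \cite{Ki}. Garc\'{\i}a-Azpeitia and Lessard \cite{GL} treated the branch
$u_\lambda$, whose spectrum is not explicit. Their proof combines a
computer-assisted bound for $u_{\lambda_*}$, a Lyapunov--Schmidt reduction in
Sobolev spaces with a non-compact inverse, a selection among possible resonances,
and an equivariance argument. The purpose of this paper is to prove their theorem
without these steps.

The linearization of the stationary problem at $u_\lambda$ is the Dirichlet operator
\[
A(\lambda)=-\partial_x^2-V_\lambda,\qquad V_\lambda=\frac{2\lambda}{(1+u_\lambda)^3}.
\]
Let $\mu_1(\lambda)<\mu_2(\lambda)<\cdots$ be its eigenvalues and $v_m(x;\lambda)$
its eigenfunctions. Suppose that $\mu_k(\lambda_0)=\omega^2$ with $\omega=p/q$. As in
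\cite{GL}, the value $\lambda_0$ is called \emph{non-resonant} if
\begin{equation}\label{eq:nr}
\{(j,m):\ j\ge0,\ m\ge1,\ \mu_m(\lambda_0)=j^2\omega^2\}=\{(1,k)\}.
\end{equation}
The following is Theorem~1.1 of \cite{GL}, with an explicit choice of $p$ and $q$
for every mode $k$.

\begin{theorem}\label{thm:main}
Let $k\ge1$. For every sufficiently large odd $q$, and $p=kq-1$, there is a
non-resonant $\lambda_0\in(0,\lambda_*)$ with $\mu_k(\lambda_0)=(p/q)^2$. These values
are distinct for distinct $q$, so there are infinitely many of them. At each one, a
smooth curve of $2\pi q/p$-periodic solutions of \eqref{eq:mems} bifurcates from
$u_{\lambda_0}$. It is parametrized by $b\in[-b_0,b_0]$, for some $b_0>0$, and satisfies
\begin{equation}\label{eq:est}
U(t,x)=u_{\lambda_0}(x)+b\cos(pt/q)\,v_k(x;\lambda_0)+\cO_{C^4}(b^2),\qquad
\lambda=\lambda_0+\cO(b^2),
\end{equation}
together with the symmetries
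\begin{equation}\label{eq:sym}
\begin{aligned}
U(t,x)&=U(-t,x)=U(t,-x) &&\text{if $k$ is odd},\\
U(t,x)&=U(-t,x)=U(t+\pi q/p,-x) &&\text{if $k$ is even}.
\end{aligned}
\end{equation}
\end{theorem}

The estimate for $\lambda$ is stated in \cite{GL} with $\cO(b)$. The shift in the
last line is printed there as $p\pi/q$. This is a misprint for the half period
$\pi q/p$, which is the shift derived in Section~2.5 of that paper.

The proof rests on the choice $\omega=k-1/q$ with $q$ odd, which does two things.
First, it reduces non-resonance to a one-line inequality. Second, it makes the mode
$\cos(\omega t)v_k(x)$ invariant under
\[
Su(t,x)=u(t+q\pi,-x),
\]
whereas $S$ changes the sign of every solution of the free Dirichlet wave equation.
On $S$-invariant functions, d'Alembert's formula therefore inverts
$\Box=\partial_t^2-\partial_x^2$ with a gain of one derivative. Equation
\eqref{eq:mems} becomes a compact perturbation of the identity in a space of $C^4$
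functions that already have the symmetries \eqref{eq:sym}.

The use of a symmetry to avoid the kernel of $\Box$ is not new. It is due to Coron
\cite{Co} and to Vejvoda and \v{S}t\v{e}dr\'y \cite{VS}, and
Proposition~\ref{prop:K} below is a result of the type found in \cite{VS}. Parity
conditions on a rational frequency serve the same purpose for the cubic wave
equation in the work of Arioli and Koch \cite{AK} and of Ficek and Maliborski
\cite{FM}; a variant without computer assistance, due to Ficek, is mentioned in
\cite{FM2}. Dividing the equation by the amplitude is the device of Crandall and
Rabinowitz \cite{CR}. The comparison of $\mu_m$ with $m^2$, the factorization of
$m^2-j^2\omega^2$, and the use of $\partial_\lambda V_\lambda>0$ for transversality
also appear in \cite{GL}. What we add is a family of frequencies for which the
symmetry method applies to \eqref{eq:mems} and non-resonance can be checked directly.

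Theorem~\ref{thm:main} needs the steady states only near $\lambda=0$. The method is
not confined to that range, as the following supplement shows.

\begin{theorem}\label{thm:dense}
Let $0<\alpha<\beta<\lambda_*$. For every sufficiently large $k$ there are an odd $q$
and a non-resonant $\lambda_0\in(\alpha,\beta)$, with $\mu_k(\lambda_0)=(p/q)^2$ and
$p=kq-1$, at which a curve of $2\pi q/p$-periodic solutions satisfying
\eqref{eq:est} and \eqref{eq:sym} bifurcates.
\end{theorem}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. It uses
only the implicit function theorem, the Fredholm alternative and elementary
Sturm--Liouville theory. Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}.

\section{Existence of infinitely many branches of free vibrations}\label{sec:main}

\subsection{Spectrum of the elliptic operator}\label{sec:elliptic}

Consider the map $(u,\lambda)\mapsto u''-\lambda(1+u)^{-2}\in C^2(I)$, where
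$u\in C^4(I)$ vanishes at $\pm\pi/2$. It is smooth near $(0,0)$, and its
$u$-derivative at that point is the isomorphism $\partial_x^2$. By the implicit
function theorem, $\lambda\mapsto u_\lambda\in C^4(I)$ is smooth near $0$, and by local
uniqueness $u_\lambda$ is even. For $\lambda\ge0$ it is convex, so $u_\lambda\le0$. Thus
$2\lambda\le V_\lambda=2\lambda+\cO(\lambda^2)$ and
$\partial_\lambda V_\lambda=2+\cO(\lambda)$. We fix a small
$\lambda_1\in(0,\lambda_*)$ such that
\begin{equation}\label{eq:V}
2\lambda\le V_\lambda<4\lambda<1,\qquad \partial_\lambda V_\lambda>0
\qquad\text{on $I$, for } 0<\lambda\le\lambda_1 .
\end{equation}

By Sturm--Liouville theory, the eigenvalues $\mu_m$ are simple, the $v_m$ form an
orthogonal basis of $L^2(I)$, and $v_m$ has exactly $m-1$ interior zeros, all simple.
Since $V_\lambda$ is even, $v_m$ is even or odd, and counting zeros gives
\begin{equation}\label{eq:parity}
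v_m(-x;\lambda)=(-1)^{m+1}v_m(x;\lambda).
\end{equation}
Set $d_m(\lambda)=m^2-\mu_m(\lambda)$. Then $d_m(0)=0$, and the min-max principle gives
\begin{equation}\label{eq:minmax}
\min_I\,(V_{\lambda'}-V_\lambda)\le d_m(\lambda')-d_m(\lambda)\le
\max_I\,(V_{\lambda'}-V_\lambda).
\end{equation}

\begin{lemma}\label{lem:nr}
Let $k\ge1$ and $q\ge2$ be integers, and let $\omega=k-1/q$. Suppose that
$\mu_k(\lambda_0)=\omega^2$, that $\mu_1(\lambda_0)>0$, and that
$0<d_m(\lambda_0)<2d_k(\lambda_0)$ for all $m\ge k$. Then $\lambda_0$ is non-resonant.
\end{lemma}

\begin{proof}
Let $\mu_m(\lambda_0)=j^2\omega^2$. Then $j\ne0$, and $j=1$ forces $m=k$. Suppose that
$j\ge2$. Then $m>k$, so $m^2-j^2\omega^2=d_m>0$, and $m-j\omega$ is a positive multiple
of $1/q$. Also $m>2\omega\ge2k-1$, so $m\ge2k$. Hence
\[
d_m=(m-j\omega)(m+j\omega)\ge\frac{2k+2\omega}{q}=2(k^2-\omega^2)=2d_k,
\]
a contradiction.
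\end{proof}

\begin{proposition}\label{prop:values}
Let $k\ge1$ and $q\ge k/\lambda_1$ be integers, and let $\omega=k-1/q$. There is a
non-resonant $\lambda_0\in(0,\lambda_1)$ with $\mu_k(\lambda_0)=\omega^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:V} and \eqref{eq:minmax}, each $d_m$ is continuous, and
$2\lambda\le d_m(\lambda)<4\lambda<1$ for $0<\lambda\le\lambda_1$. Since
\[
d_k(0)=0<k^2-\omega^2<2k/q\le2\lambda_1\le d_k(\lambda_1),
\]
there is $\lambda_0\in(0,\lambda_1)$ with $d_k(\lambda_0)=k^2-\omega^2$, that is,
$\mu_k(\lambda_0)=\omega^2$. At this value $\mu_1=1-d_1>0$ and
$0<d_m<4\lambda_0\le2d_k$ for all $m$, so Lemma~\ref{lem:nr} applies.
\end{proof}

\subsection{Inverse of the hyperbolic operator}

Let $p,q\ge1$ be integers with $q$ odd. Put $\omega=p/q$ and $T=2\pi/\omega$, so that
$q\pi=pT/2$. With $Su(t,x)=u(t+q\pi,-x)$, define
\[
X=\{u\in C^4(\R\times I):\ u(t+T,x)=u(-t,x)=u(t,x),\ \ Su=u\}.
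\]
No boundary condition is imposed. Thus $X$ is a Banach algebra that contains the even
$C^4$ functions of $x$, and its elements without zeros are invertible.

\begin{proposition}\label{prop:K}
For each $f\in X$, the problem
\begin{equation}\label{eq:lin}
\Box u=f,\qquad u(t,\pm\pi/2)=0,\qquad Su=u
\end{equation}
has a unique $C^2$ solution $u=Kf$. The linear operator $K$ maps $X$ compactly into $X$.
\end{proposition}

\begin{proof}
If $f=0$, d'Alembert's formula and the boundary conditions give
$u=a(t+x)-a(t+\pi-x)$ with $a$ of period $2\pi$. Since $q$ is odd, $Su=-u$. Hence
$u=0$, which proves uniqueness.

For existence, let
\[
z(t,x)=-\frac12\int_0^x\!\int_{t-x+y}^{t+x-y}f(s,y)\,ds\,dy .
\]
Then $\Box z=f$, and changes of variables show that $z$ has the three symmetries of
$f$. Moreover
\[
(\partial_x\pm\partial_t)z=-\int_0^xf\bigl(t\pm(x-y),y\bigr)\,dy,
\]
so $\|z\|_{C^5}\le C\|f\|_{C^4}$. It remains to correct the boundary values. Set
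\[
g(t)=z(t-\pi/2,\pi/2),\qquad
h(t)=\frac12\sum_{i=0}^{q-1}(-1)^i g\bigl(t+i(q-1)\pi\bigr).
\]
Both functions have period $T$, hence also period $2q\pi=pT$. As $q-1$ is even, the sum
telescopes to give $h(t)+h(t+(q-1)\pi)=g(t)$. Therefore
\[
u(t,x)=z(t,x)-h(t+x)-h(t+q\pi-x)
\]
vanishes at $x=\pi/2$. It satisfies $Su=u$, so it also vanishes at $x=-\pi/2$, and it
solves \eqref{eq:lin}. It is $T$-periodic, and it is even in $t$ because $u(-t,x)$
solves \eqref{eq:lin} as well. Finally $\|u\|_{C^5}\le C\|f\|_{C^4}$, so $K$ is compact
by the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{The bifurcation equation}

\begin{proposition}\label{prop:bif}
Let $q$ and $p+k$ be odd. Suppose that $\lambda_0$ is non-resonant with
$\mu_k(\lambda_0)=(p/q)^2$, and that $\partial_\lambda V_\lambda>0$ at $\lambda_0$. Then
\eqref{eq:mems} has a smooth curve of solutions
$b\mapsto(U,\lambda)\in X\times\R$, $|b|\le b_0$, satisfying \eqref{eq:est}.
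\end{proposition}

\begin{proof}
Let $e_{j,m}=\cos(j\omega t)\,v_m(x;\lambda_0)$ and $\phi=e_{1,k}$. By
\eqref{eq:parity}, $S\phi=(-1)^{p+k+1}\phi=\phi$, so $\phi\in X$. Let
$\langle\cdot,\cdot\rangle$ be the inner product of $L^2([0,T]\times I)$, and let
$Z=\{w\in X:\langle w,\phi\rangle=0\}$.

We look for $U=u_\lambda+b\psi$ with $\psi=\phi+w$ and $w\in Z$. Writing
$r=1+u_\lambda$, we have
\[
\frac{\lambda}{r^2}-\frac{\lambda}{(r+b\psi)^2}=b\,N(b,\lambda,\psi),\qquad
N(b,\lambda,\psi)=\frac{\lambda(2r+b\psi)\psi}{r^2(r+b\psi)^2}.
\]
Since $\Box u_\lambda=-\lambda/r^2$, the function $U$ solves \eqref{eq:mems} whenever
\[
F(b,\lambda,w):=\phi+w-KN(b,\lambda,\phi+w)=0 .
\]
The map $F$ is smooth from a neighborhood of $(0,\lambda_0,0)$ in
$\R\times\R\times Z$ to $X$, and $N(0,\lambda,\psi)=V_\lambda\psi$. Denote by $V$ and
$\dot V$ the values of $V_\lambda$ and $\partial_\lambda V_\lambda$ at $\lambda_0$. Since
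$\Box\phi=V\phi$, we have $F(0,\lambda_0,0)=0$. The derivative of $F$ with respect to
$(\lambda,w)$ at this point is
\[
D(\sigma,w)=w-K(Vw+\sigma\dot V\phi).
\]

The operator $D$ differs from the isomorphism $(\sigma,w)\mapsto\sigma\phi+w$ by a
compact operator, so it is invertible if it is injective. Let $D(\sigma,w)=0$. Then $w$
vanishes at $x=\pm\pi/2$ and $\Box w-Vw=\sigma\dot V\phi$. Integrating by parts against
$e_{j,m}$ gives
\[
\bigl(\mu_m(\lambda_0)-j^2\omega^2\bigr)\langle w,e_{j,m}\rangle
=\sigma\langle\dot V\phi,e_{j,m}\rangle .
\]
Taking $(j,m)=(1,k)$ shows that $\sigma=0$, because $\dot V>0$. By \eqref{eq:nr} and
$w\in Z$, all the coefficients $\langle w,e_{j,m}\rangle$ then vanish. The $e_{j,m}$ are
complete among even $T$-periodic functions, so $w=0$.

The implicit function theorem now gives a locally unique smooth solution
$(\lambda(b),w(b))$ of $F=0$ through $(\lambda_0,0)$. Let $\tau$ be translation in time
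by $T/2$. It preserves $X$ and $Z$, commutes with $K$, and sends $\phi$ to $-\phi$.
Hence $F(-b,\lambda,-\tau w)=-\tau F(b,\lambda,w)$, and uniqueness gives
$\lambda(-b)=\lambda(b)$. Thus $\lambda(b)=\lambda_0+\cO(b^2)$, and
\[
U=u_{\lambda(b)}+b\phi+b\,w(b)=u_{\lambda_0}+b\phi+\cO_{C^4}(b^2).\qedhere
\]
\end{proof}

Since $\langle U,\phi\rangle=b\langle\phi,\phi\rangle$, the solutions with $b\ne0$ are
not stationary, and their minimal period is $T$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $q\ge k/\lambda_1$ be odd and $p=kq-1$. Proposition~\ref{prop:values} gives a
non-resonant $\lambda_0\in(0,\lambda_1)$ with $\mu_k(\lambda_0)=(k-1/q)^2$, and this
equation shows that distinct $q$ give distinct $\lambda_0$. The number $p+k=k(q+1)-1$ is
odd, and $\partial_\lambda V_\lambda>0$ by \eqref{eq:V}. So Proposition~\ref{prop:bif}
gives a curve of solutions $U\in X$ satisfying \eqref{eq:est}.

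By the definition of $X$, we have $U(t,x)=U(-t,x)=U(t+pT/2,-x)$. If $k$ is odd, then $p$
is even and the shift $pT/2$ is a period. If $k$ is even, then $p$ is odd and the shift
equals $T/2=\pi q/p$ modulo $T$. This is \eqref{eq:sym}. \qed

\section{Density of the bifurcation values}\label{sec:dense}

To prove Theorem~\ref{thm:dense} we use two known facts. The first is the description
of the stable branch in \cite{GG}, where it appears as the branch of minimal solutions
for $-u$. On all of $[0,\lambda_*)$, the function $u_\lambda$ is even and decreasing in
$\lambda$, and $\mu_1(\lambda)>0$. The last property makes the branch smooth in $C^4(I)$,
by the implicit function theorem. Consequently
\[
\partial_\lambda V_\lambda=\frac{2}{(1+u_\lambda)^3}
-\frac{6\lambda\,\partial_\lambda u_\lambda}{(1+u_\lambda)^4}>0,
\]
and by \eqref{eq:minmax} each $d_m$ is continuous, positive and increasing on
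$(0,\lambda_*)$. The second fact is the asymptotic formula for Dirichlet eigenvalues
\cite[Chapter~2]{PT}: for fixed $\lambda$,
\begin{equation}\label{eq:asym}
\lim_{m\to\infty}d_m(\lambda)=M(\lambda):=\frac1\pi\int_I V_\lambda\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The function $M$ is continuous, positive and strictly increasing. After decreasing
$\beta$, we can choose $c$ with $M(\alpha)<c<M(\beta)<2M(\alpha)$. For each large $k$,
take an odd $q$ with $|q-2k/c|\le1$ and let $\omega=k-1/q$. Then
$k^2-\omega^2=2k/q-1/q^2\to c$ as $k\to\infty$. By \eqref{eq:asym}, for all large $k$,
\[
d_k(\alpha)<k^2-\omega^2<d_k(\beta),\qquad \sup_{m\ge k}d_m(\beta)<2d_k(\alpha).
\]
The first pair of inequalities gives $\lambda_0\in(\alpha,\beta)$ with
$\mu_k(\lambda_0)=\omega^2$. The second inequality and monotonicity give
$0<d_m(\lambda_0)<2d_k(\lambda_0)$ for $m\ge k$. So $\lambda_0$ is non-resonant by
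Lemma~\ref{lem:nr}. Proposition~\ref{prop:bif} provides the curve, and \eqref{eq:sym}
follows as in Section~\ref{sec:proof}.
\end{proof}

\section{Conclusion}

The frequencies $k-1/q$ with $q$ odd give infinitely many branches of free vibrations
for every mode $k$, and their bifurcation values are dense in $(0,\lambda_*)$. At these
frequencies the lack of compactness usually associated with the wave operator
disappears. We end with two comments on the scope of the method.

\begin{enumerate}
\item Proposition~\ref{prop:bif} applies to any non-resonant value with $q$ and $p+k$
odd. The reduction in \cite{GL} also addresses the other parities. They are not needed
for the main theorem of that paper, and we do not treat them.

\item The absence of a compact inverse is named in \cite{GL} as the obstacle to
validating the periodic solutions computed there. Proposition~\ref{prop:K} supplies
such an inverse for the branches with $q$ and $p+k$ odd. It may therefore be useful for
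validated numerics and for global continuation, neither of which is pursued here.
\end{enumerate}

\end{document}
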